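\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\Hp}{\mathbf H^p}
\newcommand{\N}{\mathcal N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\db}{\overline\partial}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title[Density in Hardy spaces]{Density in holomorphic Hardy spaces for pseudo-convex domains in $\Cn$ with Lipschitz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every bounded pseudo-convex Lipschitz domain in $\Cn$, the holomorphic functions that are smooth up to the boundary are dense in the Hardy space $\Hp$ for $0<p\le 2$. For each $p>2$ this is false when $n$ is large. The same threshold governs approximation by functions holomorphic near the closure, on Lipschitz domains with a plurisubharmonic defining function. For strongly pseudo-convex domains we obtain all $0<p<\infty$, with boundary regularity below $C^{1,1}$.
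\end{abstract}
\maketitle

\section{Introduction}

This paper concerns approximation in the holomorphic Hardy spaces $\Hp(D)$ of a bounded domain $D\subset\Cn$, $n\ge2$. Write $\Oh(\bar D)$ for the functions holomorphic near $\bar D$, and $A^k(D)$, $0\le k\le\infty$, for the holomorphic functions whose derivatives of order at most $k$ extend continuously to $\bar D$. Lanzani and Stein \cite{LS} proved that $\Oh(\bar D)$ is dense in $\Hp(D)$, $1<p<\infty$, if $D$ is strongly pseudo-convex and of class $C^2$. Their proof rests on a Cauchy integral built from the Levi polynomial, and so it depends on both hypotheses. We ask what remains when $D$ is merely pseudo-convex and its boundary merely Lipschitz. The answer depends on $p$.

\begin{itemize}
\item For $0<p\le2$, the space $A^\infty(D)$ is dense in $\Hp(D)$ on \emph{every} bounded pseudo-convex Lipschitz domain (Theorem \ref{T:main}). So is $\Oh(\bar D)$, if $\bar D$ has pseudo-convex neighborhoods of polynomial thickness, for instance if $D$ has a Lipschitz plurisubharmonic defining function (Corollary \ref{C:nbhd}).
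\smallskip
\item This range is optimal. For $n\ge7$ and $(2n-1)/(n-6)<p<\infty$ there is a bounded Lipschitz domain in $\Cn$, with a Lipschitz plurisubharmonic defining function, for which not even $A^0(D)$ is dense in $\Hp(D)$ (Theorem \ref{T:counter}). Every $p>2$ occurs.
\smallskip
\item If $D$ has a strictly plurisubharmonic defining function of class $C^{1,\alpha}$, with $\alpha>(2n-3)/(2n-1)$, then $\Oh(\bar D)$ is dense in $\Hp(D)$ for all $0<p<\infty$ (Theorem \ref{T:strong}). This contains the theorem of \cite{LS}.
\end{itemize}

For earlier work on Hardy spaces of strongly pseudo-convex domains see \cite{St}, and for a survey of holomorphic approximation see \cite{FFW}. The closest results for weakly pseudo-convex domains belong to $L^2$ theory. When the boundary is $C^\infty$, Kohn's estimates \cite{Ko} give the density of $A^\infty(D)$ in $L^2$-Sobolev spaces of holomorphic functions, see \cite{Ca}. For rough domains whose closure has a Stein neighborhood basis, density in the Bergman space is treated in \cite{CFW} and \cite{LTS}. The worm domain \cite{DF} shows that approximation by $\Oh(\bar D)$ requires some hypothesis on neighborhoods.

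Three ideas enter the proofs.

First, we translate a function locally into the domain, patch the translates, and correct by solving a $\db$-equation. This scheme is classical, see \cite{Ke}, \cite{BR}. For $p\le 2$ the correction can be estimated in $L^p(D)$, because the error has a majorant whose logarithm is plurisubharmonic. The majorant comes from the $L^p$ version of the Ohsawa--Takegoshi theorem, which is due to Berndtsson and P\u aun \cite{BP}.

Second, an estimate in $L^p(D)$ gives no information at the boundary, so we repeat the construction at a geometric sequence of scales. The weights $e^{-M|z|^2}$ of \cite{Ko} make the corrections small enough for the process to converge.

Third, for $p>2$ a boundary value can be a bounded functional on $\Hp(D)$. We arrange this along the rim of an analytic disc in the boundary, and then find a function in $\Hp(D)$ whose values on the rim do not extend to the disc. This plan is modeled on Kallin's non-local algebra \cite{Ka}. The use of singular curves to constrain bounded holomorphic functions appears in the work of Du \cite{Du} and Edigarian \cite{E}; the latter obtains normal limits of all bounded holomorphic functions from a finite configuration of lines.

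We do not decide the case $p>2$ for weakly pseudo-convex domains of class $C^2$ or better, and we do not claim that the bounds on $n$ and $\alpha$ above are best possible.

Section \ref{S:prelim} introduces the Hardy spaces and the local translations. Section \ref{S:ext} treats $p\le2$, and Section \ref{S:counter} gives the counterexample. Section \ref{S:further} deals with boundary values and with strongly pseudo-convex domains. Two computations needed for the counterexample are in the Appendix.

\section{Preliminaries}\label{S:prelim}

Throughout, $D\subset\Cn$ is a bounded Lipschitz domain, $\sigma$ is surface measure on its boundary $bD$, and $\delta(z)=\dist(z,bD)$. For $t>0$ put
$$
D_t=\{z\in D:\delta(z)>t\},\qquad D_{-t}=\{z\in\Cn:\dist(z,D)<t\}.
$$
We write $\nabla^mF$ for the array of derivatives of order $m$ of a holomorphic function. Integrals without a specified measure are with respect to volume. A \emph{Lipschitz defining function} is a Lipschitz function $\rho$ on a neighborhood of $\bar D$ with $D=\{\rho<0\}$ and $|\rho|\approx\delta$ near $bD$.

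\subsection{Hardy spaces}
For $w\in bD$ and a large aperture $\beta$, let
$$
\Gamma(w)=\{z\in D:|z-w|<\beta\delta(z)\},\qquad \N\phi(w)=\sup_{\Gamma(w)}|\phi|.
$$
For $0<p<\infty$, the space $\Hp(D)$ consists of the holomorphic $F$ with
$$
\|F\|_{\Hp}=\|\N F\|_p<\infty,
$$
where $\|\cdot\|_p$ refers to $L^p(bD,d\sigma)$. For $C^2$ domains this is the space in \cite{LS}. Since $bD$ is Lipschitz,
\begin{equation}\label{E:shadow}
\sigma\{w:z\in\Gamma(w)\}\approx\delta(z)^{2n-1},\qquad z\in D.
\end{equation}
By the usual maximal function argument \cite{FS}, a change of aperture changes $\|\N\phi\|_p$ by a bounded factor, for any continuous $\phi$. We therefore allow the right side of an inequality to involve a larger fixed aperture than the left. By the local Fatou theorem \cite{HuW}, and because harmonic measure and $\sigma$ have the same null sets \cite{Da1}, each $F\in\Hp(D)$ has a non-tangential limit $\dot F(w)$ at almost every $w$.

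From \eqref{E:shadow} we get
\begin{equation}\label{E:growth}
|F(z)|\lesssim\delta(z)^{-(2n-1)/p}\|F\|_{\Hp}.
\end{equation}
Let $\N^s\phi(w)$ be the supremum of $|\phi|$ over $\Gamma(w)\cap\{\delta\ge s\}$. If $H$ is holomorphic, the sub-mean value inequality on the balls $B(z,\delta(z)/2)$ gives $\N^{2s}H(w)^p\lesssim\int_{\Gamma(w)\cap D_s}|H|^p\delta^{-2n}$. Hence, by \eqref{E:shadow},
\begin{equation}\label{E:trunc}
\|\N^{2s}H\|_p^p\lesssim\frac1s\int_{D_s}|H|^p .
\end{equation}

\subsection{Local translations}
Where $D$ lies above a Lipschitz graph with vertical direction $e$, one has $\delta(z+se)\ge\delta(z)+cs$. So we can cover $\bar D$ by finitely many balls $B_j$ of one small radius, and choose vectors $\nu_j$ (zero for balls far from $bD$), such that for all small $s>0$
\begin{equation}\label{E:cone}
z+s\nu_j\in D,\quad \delta(z+s\nu_j)\ge\max(\delta(z),4s)\qquad\text{if } z\in\bar D\cap5B_j.
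\end{equation}
If moreover $z\in\Gamma(w)$, then $z+s\nu_j$ lies in the approach region at $w$ of a larger fixed aperture. Choose $\chi_j\in C_c^\infty(B_j)$ with $\sum\chi_j=1$ near $\bar D$.

Fix an integer $m\ge1$ and let $t>0$ be small. For $F\in\Oh(D)$ set $\tau_jF(z)=F(z+t\nu_j)$ and
$$
T_j=I-(I-\tau_j)^m,\qquad S_tF=\sum_j\chi_j\,T_jF .
$$
The operator $T_j$ is a linear combination of $\tau_j,\dots,\tau_j^m$. If $z\in D_{-t}\cap4B_j$ and $1\le l\le m$, then \eqref{E:cone}, applied at a nearest point of $\bar D$, shows that
\begin{equation}\label{E:cone2}
z+lt\nu_j\in D,\qquad \delta(z+lt\nu_j)\ge\max(\delta(z),3t).
\end{equation}
Thus $T_jF$ is holomorphic on $D_{-t}\cap4B_j$, and $S_tF$ is smooth on $D_{-t}$. With $K=2m\max|\nu_j|$, define for $z\in D_{-t}$
$$
F^\sharp(z)=t^m\sup\big\{|\nabla^mF(x)|:\ x\in D,\ |x-z|\le Kt,\ \delta(x)\ge\max(\delta(z),2t)\big\}.
$$

\begin{Lem}\label{L:local}
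The following hold with constants independent of $F$ and $t$.
\begin{itemize}
\item[(a)] On $D_{-t}\cap4B_j\cap4B_k$ we have $|T_jF-T_kF|+t^m|\nabla^mT_jF|\lesssim F^\sharp$. Moreover $|\db S_tF|\lesssim F^\sharp$ on $D_{-t}$.
\item[(b)] For $z\in D$,
$$
|F(z)-S_tF(z)|\lesssim\sum_{j:\,z\in B_j}\int_0^{mt}s^{m-1}|\nabla^mF(z+s\nu_j)|\,ds .
$$
In particular $|F-S_tF|\lesssim F^\sharp$ on $D_{2t}$.
\item[(c)] There is $r_0>0$ such that, for each $z\in D$, the function $S_t^zF=\sum\chi_j(z)T_jF$ is holomorphic on $D_{-t}\cap B(z,r_0)$ and satisfies there
$$
|S_tF(x)-S_t^zF(x)|\lesssim|x-z|\,F^\sharp(x).
$$
\end{itemize}
\end{Lem}

\begin{proof}
For $z\in D\cap5B_j$,
\begin{equation}\label{E:diff}
(I-T_j)F(z)=(-1)^m\int_{[0,t]^m}\partial_{\nu_j}^mF\big(z+(s_1+\dots+s_m)\nu_j\big)\,ds_1\cdots ds_m,
\end{equation}
and this gives (b). For (a), write $T_j-T_k=T_j(I-T_k)-T_k(I-T_j)$ and use \eqref{E:diff}. By \eqref{E:cone2} and \eqref{E:cone}, all the points at which $\nabla^mF$ is evaluated are among those in the definition of $F^\sharp$. The same is true for $\nabla^mT_jF$. The last claim in (a) follows from
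\begin{equation}\label{E:dbarS}
\db S_tF=\sum_{j,k}\chi_k\,(T_jF-T_kF)\,\db\chi_j .
\end{equation}
For (c), take $r_0$ so small that $B(z,r_0)\subset 2B_j$ whenever $B(z,r_0)$ meets the support of $\chi_j$. If $k$ is one such index, then
$S_tF-S_t^zF=\sum_j(\chi_j-\chi_j(z))(T_jF-T_kF)$, and (a) applies.
\end{proof}

\begin{Lem}\label{L:small}
If $F\in\Hp(D)$ and $mp>1$, then as $t\to0$
$$
\|\N(S_tF-F)\|_p\to0\qquad\text{and}\qquad t^{mp-1}\int_{D_t}|\nabla^mF|^p\to0 .
$$
\end{Lem}

\begin{proof}
For almost every $w$, the function $F$ is uniformly continuous on $\Gamma(w)$, whatever the aperture. So $\N(S_tF-F)\to0$ almost everywhere. Since $\N(S_tF-F)\lesssim\N F$, the first claim follows by dominated convergence. Next, \eqref{E:shadow} gives
$$
a(s):=\frac1s\int_{D_s\setminus D_{2s}}\big(\delta^m|\nabla^mF|\big)^p\lesssim\int_{bD}\ \sup_{\Gamma(w)\cap\{\delta\le2s\}}\big(\delta^m|\nabla^mF|\big)^p\,d\sigma(w).
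$$
By Cauchy's estimates for $F-\dot F(w)$, the last integrand is $\lesssim(\N F)^p$ and tends to $0$ almost everywhere as $s\to0$. So $a$ is bounded and $a(s)\to0$. The second quantity in the lemma is at most $\sum_{i\ge0}2^{i(1-mp)}a(2^it)$, which tends to $0$.
\end{proof}

\subsection{Two $L^2$ theorems}
Let $\Omega$ be a bounded pseudo-convex open set and $\psi$ a continuous plurisubharmonic function on it. We use the following results.

\smallskip
$\bullet$ \emph{H\"ormander's estimate} \cite{H}, \cite{De}. Suppose the complex Hessian of $\psi$ is at least $\Theta$ in the sense of distributions, where $\Theta$ is a continuous positive definite Hermitian form. If $g$ is a smooth $\db$-closed $(0,1)$-form and the right side below is finite, then $\db u=g$ has a smooth solution with
\begin{equation}\label{E:Hor}
\int_\Omega|u|^2e^{-\psi}\le\int_\Omega|g|_\Theta^2\,e^{-\psi}.
\end{equation}

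$\bullet$ \emph{The Ohsawa--Takegoshi theorem} \cite{OT}. If $V$ is a complex affine subspace, every $h\in\Oh(\Omega\cap V)$ has an extension $H\in\Oh(\Omega)$ with $\int_\Omega|H|^2e^{-\psi}\le C\int_{\Omega\cap V}|h|^2e^{-\psi}$. Here $C$ depends only on the dimension and on a bound for the diameter of $\Omega$.

\smallskip
Recall also the elementary inequality $|u(z)|\lesssim t^{-n}\|u\|_{L^2(B(z,t))}+t\sup_{B(z,t)}|\db u|$ from \cite{HW}. Combined with \eqref{E:Hor} for $\psi=|z|^2$, it shows that if $\Omega\supset D_{-t}$ and $\Omega$ lies in a fixed ball, then $\db u=g$ has a smooth solution on $\Omega$ with
\begin{equation}\label{E:sup}
\sup_{\bar D}|u|\lesssim t^{-n}\sup_\Omega|g| .
\end{equation}

\section{The role of the extension theorem}\label{S:ext}

In this section $D$ is pseudo-convex and $0<p\le2$. We write $d\mu=e^{-M|z|^2}dV$, with $M\ge1$ to be chosen. The restriction on $p$ enters through H\"older's inequality: for $W>0$ and any measure,
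\begin{equation}\label{E:Holder}
\int|u|^p\le\Big(\int|u|^2\,W^{1-2/p}\Big)^{p/2}\Big(\int W\Big)^{1-p/2}.
\end{equation}
If $\log W$ is plurisubharmonic, then $W^{1-2/p}$ is an admissible weight in both $L^2$ theorems.

\subsection{Plurisubharmonic majorants}

\begin{Lem}\label{L:major}
Let $B$ be a ball and $h\in\Oh(D\cap2B)\cap L^p$. There is a continuous $W\ge0$ on $D$, with $\log W$ plurisubharmonic or identically $-\infty$, such that
$$
W\ge|h|^p\ \text{ on } D\cap B,\qquad \int_DW\,d\mu\le C\int_{D\cap2B}|h|^p\,d\mu .
$$
The constant $C$ does not depend on $h$ or $M$.
\end{Lem}

\begin{proof}
Let $J$ be the last integral. Regard $h$ as a function on the diagonal $\{z=\zeta\}$ of $X=D\times2B$, and give $X$ the measure $d\mu(z)\,dV(\zeta)$. We claim that $h$ has a holomorphic extension $H$ with $\int_X|H|^p\le CJ$. This is the theorem of \cite{BP}, whose proof we recall.

Let $X'\Subset X$ be pseudo-convex. By Cartan's theorem $h$ has a bounded holomorphic extension to $X'$, so by Montel's theorem it has an extension $H$ that minimizes $\int_{X'}|H|^p$. Put $W_\eta=(|H|^2+\eta)^{p/2}$, $\eta>0$. On the diagonal $|h|^2W_\eta^{1-2/p}\le|h|^p$, so there is an extension $H'$ with $\int_{X'}|H'|^2W_\eta^{1-2/p}\le CJ$. By minimality and \eqref{E:Holder},
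$$
\int_{X'}|H|^p\le(CJ)^{p/2}\Big(\int_{X'}W_\eta\Big)^{1-p/2}.
$$
Letting $\eta\to0$ gives $\int_{X'}|H|^p\le CJ$. The claim follows by exhausting $X$ and using Montel's theorem again.

Now take $W(z)=\max_{\zeta\in\bar B}|H(z,\zeta)|^p$. The choice $\zeta=z$ gives the first property, and the sub-mean value inequality in $\zeta$ gives the second.
\end{proof}

\subsection{From one scale to the next}
For $F\in\Oh(D)$ let
$$
e_t(F)=\int_{D_t}|\nabla^mF|^p\,d\mu .
$$
This is finite, since $D_t\Subset D$.

\begin{Prop}\label{P:step}
There are $L\ge2$ and $M\ge1$, depending only on $D$, $m$, $p$, such that for all small $t$ and all $F\in\Oh(D)$ one can find $G\in\Oh(D)$ with
$$
e_{t/L}(G)\le L\,e_t(F),\qquad \int_{D_{2t}}|G-F|^p\,d\mu\lesssim t^{mp}e_t(F).
$$
\end{Prop}

\begin{proof}
Let $L\ge2$, $M=L^{2m}$ and $t\le1/M$. All implied constants in this proof are independent of $L$. The density of $\mu$ varies by a bounded factor over distances $O(t)$. The sub-mean value inequality gives
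$$
F^\sharp(z)^p\lesssim t^{mp-2n}\int_{D_t\cap B(z,(K+1)t)}|\nabla^mF|^p,
$$
and therefore
\begin{equation}\label{E:sharp}
\int_D(F^\sharp)^p\,d\mu\lesssim t^{mp}e_t(F).
\end{equation}
We may assume $e_t(F)>0$, since otherwise $G=F$ will do.

If $B_j$ meets $B_k$, then $2B_j\subset4B_k$. By Lemma \ref{L:local}(a), $T_jF-T_kF$ is then holomorphic and $O(F^\sharp)$ on $D\cap2B_j$. Apply Lemma \ref{L:major} to each of these functions, and add the majorants together with a small positive constant. Sums preserve plurisubharmonicity of the logarithm. So by \eqref{E:dbarS} and \eqref{E:sharp} we obtain $W>0$, with $\log W$ plurisubharmonic, such that
$$
|\db S_tF|^p\lesssim W\ \text{ on } D,\qquad\int_DW\,d\mu\lesssim t^{mp}e_t(F).
$$
Use \eqref{E:Hor} with $\psi=M|z|^2+(2/p-1)\log W$. It gives a solution of $\db u=\db S_tF$ on $D$ with $\int|u|^2W^{1-2/p}d\mu\lesssim M^{-1}\int W\,d\mu$. By \eqref{E:Holder},
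\begin{equation}\label{E:u}
\int_D|u|^p\,d\mu\lesssim M^{-p/2}\,t^{mp}e_t(F).
\end{equation}
The function $G=S_tF-u$ is holomorphic. The second assertion follows from Lemma \ref{L:local}(b), \eqref{E:sharp} and \eqref{E:u}.

Let $s=t/L$ and $z\in D_s$. By Lemma \ref{L:local}(c), the function $G-S_t^zF$ is holomorphic on $B(z,s)$ and is $O(|u|+tF^\sharp)$ there. We estimate its derivatives at $z$ by Cauchy's estimates and the sub-mean value inequality, and those of $S_t^zF$ by Lemma \ref{L:local}(a):
$$
|\nabla^mG(z)|^p\lesssim t^{-mp}F^\sharp(z)^p+s^{-mp-2n}\int_{B(z,s)}\big(|u|^p+t^p(F^\sharp)^p\big).
$$
Integrating over $D_s$ yields
$$
e_s(G)\lesssim\big(1+L^{mp}(M^{-p/2}+t^p)\big)\,e_t(F)\le3\,e_t(F).
$$
Thus $e_s(G)\le C_0e_t(F)$ with $C_0$ independent of $L$, and we take $L=\max(C_0,2)$.
\end{proof}

From now on $L$ and $M$ are fixed, so $\mu$ is comparable to volume.

\begin{Prop}\label{P:iter}
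Let $mp>2$, let $t$ be small and $F\in\Oh(D)$, and put $J=\int_{D_t}|\nabla^mF|^p$. There is $G\in\Oh(D)$ such that
\begin{align}
\int_{D_{2t}}|G-F|^p&\lesssim t^{mp}J,\label{E:close}\\
\int_{D_s}|\nabla^mG|^p&\lesssim\frac ts\,J\qquad\text{for } 0<s\le t.\label{E:reg}
\end{align}
The constants depend only on $D$, $m$ and $p$.
\end{Prop}

\begin{proof}
Let $t_i=L^{-i}t$ and $F_0=F$. Repeated use of Proposition \ref{P:step} gives $F_i\in\Oh(D)$ with
$$
e_{t_i}(F_i)\le L^ie_t(F),\qquad\int_{D_{2t_i}}|F_{i+1}-F_i|^p\lesssim t_i^{mp}L^iJ .
$$
The numbers $t_i^{mp}L^i$ decrease geometrically. So $F_i$ converges locally uniformly to some $G\in\Oh(D)$, and $\int_{D_{2t_i}}|G-F_i|^p\lesssim t_i^{mp}L^iJ$. For $i=0$ this is \eqref{E:close}. Cauchy's estimates give $\int_{D_{3t_i}}|\nabla^m(G-F_i)|^p\lesssim L^iJ$, hence $\int_{D_{3t_i}}|\nabla^mG|^p\lesssim L^iJ$. Taking the least $i$ with $3t_i\le s$ proves \eqref{E:reg}.
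\end{proof}

\subsection{Density for $0<p\le 2$}

\begin{Thm}\label{T:main}
Let $D\subset\Cn$ be a bounded pseudo-convex Lipschitz domain and $0<p\le2$. Then $A^\infty(D)$ is dense in $\Hp(D)$.
\end{Thm}

\begin{proof}
Put $\gamma=(2n+1)/p$ and fix an integer $q>\gamma$. We always take $m\ge q$, so that $mp>2$. There are three steps.

\smallskip
\emph{Step 1. If $F\in\Hp(D)$, the function $G$ of Proposition \ref{P:iter} tends to $F$ in $\Hp(D)$ as $t\to0$.} Write
$$
G-F=(G-S_tG)+S_t(G-F)+(S_tF-F).
$$
By Lemma \ref{L:small}, the maximal function of the third term tends to $0$ in $L^p$, and $\varepsilon(t):=t^{mp-1}J\to0$. For the second term, \eqref{E:cone}, \eqref{E:trunc} and \eqref{E:close} give
$$
\|\N S_t(G-F)\|_p^p\lesssim\|\N^{4t}(G-F)\|_p^p\lesssim\varepsilon(t).
$$
For the first term, let $s_i=2^{-i}t$. By Lemma \ref{L:local}(b) and \eqref{E:cone},
$$
\N(G-S_tG)\lesssim\int_0^{mt}s^{m-1}\N^{4s}(\nabla^mG)\,ds\lesssim\sum_{i\ge0}s_i^m\,\N^{2s_i}(\nabla^mG).
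$$
By \eqref{E:trunc} and \eqref{E:reg}, $\|s_i^m\N^{2s_i}(\nabla^mG)\|_p^p\lesssim2^{-i(mp-2)}\varepsilon(t)$. Summing, we find $\|\N(G-S_tG)\|_p^p\lesssim\varepsilon(t)$.

\smallskip
\emph{Step 2. The function $G$ belongs to $A^{m-q}(D)$.} From \eqref{E:reg} and \eqref{E:cone},
\begin{equation}\label{E:ptw}
|\nabla^mG(z+s\nu_j)|\lesssim(tJ)^{1/p}s^{-\gamma},\qquad z\in\bar D\cap B_j,\quad0<s\le t.
\end{equation}
For $H\in\Oh(D)$, $z\in D\cap B_j$ and $l<m$, Taylor's formula reads
\begin{multline}\label{E:Taylor}
\nabla^lH(z)=\sum_{i<m-l}\frac{(-t)^i}{i!}\,\partial_{\nu_j}^i\nabla^lH(z+t\nu_j)\\
+\frac{(-1)^{m-l}}{(m-l-1)!}\int_0^ts^{m-l-1}\,\partial_{\nu_j}^{m-l}\nabla^lH(z+s\nu_j)\,ds .
\end{multline}
If $H=G$ and $l\le m-q$, then by \eqref{E:ptw} the right side is continuous on $\bar D\cap B_j$. Since $m$ is arbitrary, $A^k(D)$ is dense in $\Hp(D)$ for each finite $k$.

\smallskip
\emph{Step 3. If $k\ge q$, each $F\in A^k(D)$ is a limit in $C^{k-q}(\bar D)$ of functions in $A^{k+1}(D)$.} Take $m=k+1+q$, so that $G\in A^{k+1}(D)$, and put $H=G-F$. Here constants may depend on $F$. We have $|\nabla^mF|\lesssim\delta^{k-m}$, so $J\lesssim t^{(k-m)p}$. By \eqref{E:close} and Cauchy's estimates, $|\nabla^iH(z+t\nu_j)|\lesssim t^{k-i-\gamma}$ for $i<m$. By \eqref{E:ptw}, $|\nabla^mH(z+s\nu_j)|\lesssim s^{k-m-\gamma}$ for $s\le t$. Now \eqref{E:Taylor} gives $\sup_D|\nabla^lH|\lesssim t^{k-l-\gamma}$ for $l\le k-q$, and this tends to $0$ with $t$.

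\smallskip
Finally, given $F_q\in A^q(D)$ and $\eta>0$, choose $F_k\in A^k(D)$ successively so that $\|F_{k+1}-F_k\|_{C^{k-q}}<2^{-k}\eta$. The limit lies in $A^\infty(D)$ and is uniformly within $\eta$ of $F_q$.
\end{proof}

To pass to $\Oh(\bar D)$ we use a standard hypothesis on neighborhoods, compare \cite{Ci}, \cite{FFW}. We say that $\bar D$ has \emph{pseudo-convex neighborhoods of polynomial thickness} if there is $a\ge1$ such that, for arbitrarily small $t>0$, some pseudo-convex open set $\Omega$ satisfies
$$
D_{-t^a}\subset\Omega\subset D_{-t}.
$$
If $D$ has a Lipschitz plurisubharmonic defining function $\rho$, one may take $a=2$ and $\Omega=\{\rho<ct\}$, inside a fixed small neighborhood of $\bar D$.

\begin{Cor}\label{C:nbhd}
Let $D$ be a bounded pseudo-convex Lipschitz domain whose closure has pseudo-convex neighborhoods of polynomial thickness. Then $\Oh(\bar D)$ is dense in $\Hp(D)$ for $0<p\le2$.
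\end{Cor}

\begin{proof}
It suffices to approximate $F\in A^\infty(D)$ uniformly. Take $m>an$. By Lemma \ref{L:local}, $|F-S_tF|\lesssim t^m$ on $D$ and $|\db S_tF|\lesssim t^m$ on $\Omega$. By \eqref{E:sup} there is $u$ with $S_tF-u\in\Oh(\Omega)$ and $|u|\lesssim t^{m-an}$ on $\bar D$.
\end{proof}

\section{Failure of density for $p>2$}\label{S:counter}

\begin{Thm}\label{T:counter}
Let $n\ge7$ and $(2n-1)/(n-6)<p<\infty$. There is a bounded Lipschitz domain $D\subset\Cn$, with a Lipschitz plurisubharmonic defining function, such that $A^0(D)$ is not dense in $\Hp(D)$.
\end{Thm}

Thus neither Theorem \ref{T:main} nor Corollary \ref{C:nbhd} extends to any $p>2$. The theorem follows at once from Lemma \ref{L:geom} and Propositions \ref{P:functional} and \ref{P:function} below.

\subsection{The domain}
Set
$$
k=n-5,\qquad d=k^2,\qquad N=8(n+2),\qquad\epsilon=\frac1{8Np}.
$$
Points of $\Cn$ are written $x=(x',\xi)$, where $\xi=(\xi_1,\xi_2)\in\C^2$ and $x'=(z,\zeta,y)$, with $z,\zeta\in\C$ and $y=(y_0,\dots,y_k)\in\C^{k+1}$. Let
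$$
Q(y)=|y|\,\Big(\sum_{i=1}^k|y_i^d-y_0^d|^2\Big)^{1/2}.
$$
The zero set $V$ of $Q$ is the union of the lines $\{s(1,\omega):s\in\C\}$, where $\omega$ runs over the $k$-tuples of $d$-th roots of unity. Choose a smooth function $\vartheta$ on $\C^{k+1}\setminus\{0\}$, invariant under complex dilations, that equals $1$ near $V\setminus\{0\}$ and $0$ near $\{y_1\cdots y_k=0\}\setminus\{0\}$. Put
$$
h(y)=\vartheta(y)\,\frac{y_0^{d+1+k}}{y_1\cdots y_k},\qquad h(0)=0 .
$$
Both $Q$ and $h$ are locally Lipschitz and homogeneous of degree $d+1$. On $U=\{|x'|<4\}$ define
\begin{align*}
\rho_0(z,\xi)&=\max\big\{|\Im\xi_1|-\epsilon\Re\xi_1,\ \ |\xi_2|-5\Re\xi_1,\\
&\hspace{4.5em}|z^2\xi_1|-\Re(z\xi_2)-\epsilon\Re\xi_1\big\},\\
\rho_1(x)&=\rho_0(z,\xi)+|\zeta-h(y)|-\Re\big(z(\zeta-h(y))\big)+C_1e^{|z|^2}Q(y),\\
\rho(x)&=\max\big\{\rho_1(x),\ \Re\xi_1-2R,\ |x'|-3\big\},
\end{align*}
and let $D=\{x\in U:\rho(x)<0\}$. The function $\rho_0$ is convex and positively homogeneous in $\xi$, hence subadditive, and
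\begin{equation}\label{E:dirs}
\begin{aligned}
\rho_0\big(z,(1,\bar z)\big)&=-\epsilon&&\text{for }|z|\le4,\\
\rho_0\big(z,(1,1/z)\big)&=-\epsilon&&\text{for }1/2\le|z|\le1 .
\end{aligned}
\end{equation}
Note also that
\begin{equation}\label{E:inner}
\rho_0\le\rho\qquad\text{when }|z|\le1 .
\end{equation}

The next two lemmas are proved in the Appendix.

\begin{Lem}\label{L:geom}
If $C_1$ and then $R$ are chosen large, $\rho$ is plurisubharmonic on $U$, the set $\{\rho\le\epsilon\}$ is compact, and $D$ is a Lipschitz domain with Lipschitz defining function $\rho$.
\end{Lem}

The graph of $h$ over $V$ consists of the curves
$$
\gamma_\omega(s)=\Big(\frac{s^{d+1}}{\omega_1\cdots\omega_k},\ s(1,\omega)\Big)
$$
in $(\zeta,y)$-space. The values of a holomorphic function on these curves determine a $\zeta$-derivative of high order at the origin.

\begin{Lem}\label{L:lines}
If $\Phi(\zeta,y)$ is holomorphic near $\bigcup_\omega\{\gamma_\omega(s):|s|\le r\}$, then
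$$
\frac{\partial_\zeta^{k-1}\Phi(0)}{(k-1)!}=\frac1{d^k}\sum_\omega\frac{(\omega_1\cdots\omega_k)^{k-1}}{2\pi i}\int_{|s|=r}\frac{\Phi(\gamma_\omega(s))}{s^{(k-1)(d+1)+1}}\,ds .
$$
\end{Lem}

\subsection{A bounded functional}
The disc $\{(z,0,0,0):|z|<3\}$ lies in $bD$. We approach its circle $|z|=2$ in the $\zeta$-direction.

\begin{Prop}\label{P:functional}
The formula
$$
\Lambda(F)=\lim_{t\to0^+}\frac1{2\pi i}\int_{|z|=2}F(z,t\bar z,0,0)\,dz
$$
defines a bounded linear functional on $\Hp(D)$ that vanishes on $A^0(D)$.
\end{Prop}

\begin{proof}
Fix a small $r>0$, and let $|z|=2$, $0<t\le r$, $|s|\le r$. At the point with $(\zeta,y)=(t\bar z,0)+\gamma_\omega(s)$ and $\xi=0$, we have $Q(y)=0$ and $\zeta-h(y)=t\bar z$. So $\rho=2t-4t=-2t$ there. This point therefore lies in $D$, at distance $\gtrsim t$ from $bD$. Apply Lemma \ref{L:lines} to $\Phi(\zeta,y)=F(z,t\bar z+\zeta,y,0)$ and use \eqref{E:growth}. The function $f_z(t)=F(z,t\bar z,0,0)$ then satisfies
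$$
|f_z^{(k-1)}(t)|\lesssim t^{-(2n-1)/p}\|F\|_{\Hp}.
$$
By hypothesis $(2n-1)/p<n-6=k-1$, so $t^{k-2-(2n-1)/p}$ is integrable at $0$. The derivatives of $f_z$ at $t=r$ are $O(\|F\|_{\Hp})$. Taylor's formula at $t=r$ now shows that $f_z(t)$ is $O(\|F\|_{\Hp})$ uniformly in $z$ and $t$, and has a limit as $t\to0$. So $\Lambda$ is well defined and bounded.

Let $F\in A^0(D)$ and $|z_0|<3$. By \eqref{E:dirs}, the points $(z,0,0,t(1,\bar z_0))$ lie in $D$ for $z$ in a neighborhood of $z_0$ and all small $t>0$. Letting $t\to0$ shows that $F(z,0,0,0)$ is holomorphic for $|z|<3$. By Cauchy's theorem $\Lambda(F)=0$.
\end{proof}

\subsection{A function that cannot be approximated}

\begin{Prop}\label{P:function}
There is $F\in\Hp(D)$ with $\Lambda(F)=1$.
\end{Prop}

\begin{proof}
Consider the open set $Y=\{(z,\xi):|z|<1,\ \rho_0(z,\xi)<0\}$. On $Y$ we have $\Re\xi_1>0$, $|\arg\xi_1|<\epsilon$ and $|\xi_2/\xi_1|<5$. Hence
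$$
\Re\frac{z\xi_2}{\xi_1}\ge\frac{\Re(z\xi_2)}{|\xi_1|}-5\epsilon\ge|z|^2-6\epsilon .
$$
So the holomorphic function
$$
E(z,\xi)=\exp\Big(N\,\frac{z\xi_2}{\xi_1}\,\log\xi_1\Big)
$$
satisfies $|E|\lesssim|\xi_1|^{N(|z|^2-6\epsilon)}$ on bounded subsets of $Y$. We draw two consequences, both on bounded subsets of $Y$. Since $|1-e^a|\le|a|\max(1,|e^a|)$, the function $(1-E)/z$ is holomorphic on $Y$ and
\begin{equation}\label{E:mild}
|(1-E)/z|\lesssim|\xi_1|^{-7N\epsilon}.
\end{equation}
Next, let $m=n+1$ and $Z=\partial_{\xi_1}+z^{-1}\partial_{\xi_2}$. For $1/2<|z|<1$ we have $|E|\lesssim|\xi_1|^{m+1}$, because $6\epsilon\le1/8$. Moreover $Z^mE$ equals $\xi_1^{-m}E$ times a polynomial in $z$, $1/z$, $\xi_2/\xi_1$ and $\log\xi_1$. Thus
\begin{equation}\label{E:flat}
E\ \text{ and }\ Z^mE\ \text{ are bounded for }1/2<|z|<1 .
\end{equation}

Choose $\chi\in C_c^\infty(\{|z|<1\})$ equal to $1$ near $\{|z|\le1/2\}$. We now solve $\db u=z^{-1}E\,\db\chi$ on $D$ with $u\in C(\bar D)$; the right side makes sense by \eqref{E:inner}. For $1/2<|z|<1$, let $\tau$ be translation of $\xi$ by $t(1,1/z)$, and put
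$$
E_t=\big(I-(I-\tau)^m\big)E=\sum_{l=1}^m(-1)^{l+1}\binom ml\tau^lE .
$$
By \eqref{E:dirs} and subadditivity, $E_t$ is holomorphic where $\rho_0<\epsilon t$. On bounded parts of that set,
$$
|E_t-E_{2t}|\lesssim t^m\qquad(0<t\le1).
$$
Indeed, by \eqref{E:flat} the function $s\mapsto E(z,\xi+s(1,1/z))$ differs on $[t,2mt]$ by $O(t^m)$ from a polynomial of degree less than $m$. The combinations defining $E_t$ and $E_{2t}$ both send this polynomial to its value at $s=0$.

Let $t_i=2^{-i}$, $a_0=E_{t_0}$, and $a_i=E_{t_i}-E_{t_{i-1}}$ for $i\ge1$. The set $\Omega_i=\{\rho<\epsilon t_i\}$ is pseudo-convex and contains $D_{-ct_i}$ for a fixed $c>0$. By \eqref{E:inner}, the form $z^{-1}a_i\,\db\chi$ is smooth and $\db$-closed on $\Omega_i$, and it is $O(t_i^{n+1})$. By \eqref{E:sup} it equals $\db u_i$, with $u_i$ smooth on $\Omega_i$ and $|u_i|\lesssim t_i$ on $\bar D$. Then $u=\sum u_i$ is continuous on $\bar D$. It solves the equation because $E_t\to E$ locally uniformly on $Y\cap\{|z|>1/2\}$.

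Since $E(z,t(1,1/z))=t^N$, we have $E_t(z,0)=O(t^N)$. So Stokes' theorem gives
\begin{equation}\label{E:period}
\int_{|z|=2}u(z,0,0,0)\,dz=\lim_{i\to\infty}\int_{|z|<2}z^{-1}E_{t_i}(z,0)\,\db\chi\wedge dz=0 .
\end{equation}
Now define
$$
F=\frac{1-\chi E}{z}+u .
$$
This function is holomorphic on $D$. For $|z|\ge1$ it equals $1/z+u$ and is bounded. For $|z|<1$ it is $O(|\xi_1|^{-7N\epsilon})$, by \eqref{E:mild}.

If $x\in D$ and $|z|<1$, then by \eqref{E:inner} replacing $\xi_1$ by $0$ produces a point outside $D$. Hence $\delta(x)\le|\xi_1(x)|$. If also $x\in\Gamma(w)$, it follows that $|\xi_1(w)|\le(1+\beta)|\xi_1(x)|$. Consequently
$$
\N F(w)^p\lesssim|\xi_1(w)|^{-7N\epsilon p}=|\xi_1(w)|^{-7/8}.
$$
The set $\{w\in bD:|\xi_1(w)|<s\}$ is covered by $O(s^{2-2n})$ balls of radius $s$, so its surface measure is $O(s)$. Thus $F\in\Hp(D)$, and $\Lambda(F)=1$ by \eqref{E:period}.
\end{proof}

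\section{Further results}\label{S:further}

Theorem \ref{T:main} shows that the interior and the boundary definitions of the Hardy space agree.

\begin{Cor}\label{C:bdry}
Let $D$ be a bounded pseudo-convex Lipschitz domain and $0<p\le2$. Then $F\mapsto\dot F$ maps $\Hp(D)$ onto the closure of $A^\infty(D)|_{bD}$ in $L^p(bD,d\sigma)$, and $\|F\|_{\Hp}\approx\|\dot F\|_p$.
\end{Cor}

\begin{proof}
Clearly $\|\dot F\|_p\le\|F\|_{\Hp}$. If $F\in A^\infty(D)$, the subharmonic function $|F|^{p/2}$ lies below the harmonic extension $v$ of its boundary values. Dahlberg's estimate $\|\N v\|_2\lesssim\|v\|_{L^2(bD)}$, see \cite{Da2}, then gives $\|F\|_{\Hp}\lesssim\|\dot F\|_p$. The rest follows from Theorem \ref{T:main}, since $\Hp(D)$ is complete by \eqref{E:growth} and Fatou's lemma.
\end{proof}

We now return to the setting of \cite{LS}, where strong pseudo-convexity restores the full range of exponents.

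\begin{Thm}\label{T:strong}
Let $(2n-3)/(2n-1)<\alpha\le1$. Suppose $D=\{\rho<0\}$ is a bounded domain, where $\rho$ is of class $C^{1,\alpha}$ near $\bar D$, $\nabla\rho\ne0$ on $bD$, and $\rho-c|z|^2$ is plurisubharmonic near $\bar D$ for some $c>0$. Then $\Oh(\bar D)$ is dense in $\Hp(D)$ for every $0<p<\infty$.
\end{Thm}

\begin{proof}
By Corollary \ref{C:nbhd} we may assume $p>2$. Rescale $\rho$ so that $\rho-|z|^2$ is plurisubharmonic, and work in a fixed small neighborhood of $\bar D$. Take $m=16n^2$. Fix a small $c_0>0$, and for small $t$ let $\widetilde\rho$ be a mollification of $\rho$ with $|\widetilde\rho-\rho|\le c_0t$. Put
$$
\Omega=\{\widetilde\rho<2c_0t\},\qquad\lambda=3c_0t-\widetilde\rho .
$$
Then $\Omega$ is pseudo-convex, $\{\rho<c_0t\}\subset\Omega\Subset D_{-t}$, and $\lambda\approx\delta+t$ on $\Omega$.

Given $F\in\Hp(D)$, let $G$ be the orthogonal projection of $S_tF$ onto the holomorphic functions in $L^2(\Omega,\lambda^m)$, and let $u=S_tF-G$. By Lemma \ref{L:small} it suffices to prove that $\|\N u\|_p\to0$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $bD$, and put $\phi=\mathcal M((\N F)^2)$. Since $p>2$, we have $\phi\in L^{p/2}$. We will show that
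\begin{equation}\label{E:goal}
\N u(w)^2\lesssim t^{1/2-\theta}\phi(w),\qquad\theta=(n-1)\frac{1-\alpha}{1+\alpha}.
\end{equation}
This is enough, because the hypothesis on $\alpha$ says exactly that $\theta<1/2$.

Fix $w\in bD$. We localize the $L^2$ estimate at $w$ by the method of Berndtsson and Charpentier \cite{BC}. Let $\kappa(x)=(\lambda(x)+|x-w|^2)^{-n}$. Since $\lambda+|x-w|^2$ is positive and plurisuperharmonic, $\log\kappa$ is plurisubharmonic. So the complex Hessian of $\psi=-m\log\lambda+\log\kappa$ is at least $m\Theta$, where
$$
\Theta(X)=|X|^2/\lambda+|\partial\lambda(X)|^2/\lambda^2 .
$$
Also
$$
|\db\log\kappa|_\Theta\le n\,\frac{\lambda+|x-w|\sqrt\lambda}{\lambda+|x-w|^2}\le2n .
$$
The function $u\kappa$ is orthogonal to the holomorphic functions in $L^2(\Omega,e^{-\psi})$, so it is the solution of least norm of its $\db$-equation. By \eqref{E:Hor},
$$
\int_\Omega|u|^2\kappa\lambda^m\le\frac2m\int_\Omega\big(\lambda|\db S_tF|^2+4n^2|u|^2\big)\kappa\lambda^m .
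$$
We absorb the last term and use Lemma \ref{L:local}(a) to get
\begin{equation}\label{E:BC}
\int_\Omega|u|^2\kappa\lambda^m\lesssim\int_\Omega(F^\sharp)^2\kappa\lambda^{m+1}.
\end{equation}

Split $\Omega$ into dyadic layers on which $\lambda\approx s$, $s=2^it$, $i\ge0$. If $x$ lies in such a layer and $w'\in bD$ satisfies $|w'-x|\le Cs$, Cauchy's estimates give $F^\sharp(x)\lesssim(t/s)^m\N F(w')$. Also $\kappa(x)\approx(s+|w'-w|^2)^{-n}$. For large $C$ these $w'$ fill a set of measure $\approx s^{2n-1}$. Averaging over them and integrating in $x$, we see that the layer contributes to the right side of \eqref{E:BC} at most a multiple of
$$
\Big(\frac ts\Big)^{2m}s^{m+2}\int_{bD}\frac{\N F(w')^2\,d\sigma(w')}{(s+|w'-w|^2)^n}\lesssim\Big(\frac ts\Big)^{2m}s^{m+3/2}\phi(w).
$$
So both sides of \eqref{E:BC} are $\lesssim t^{m+3/2}\phi(w)$.

Now let $z\in\Gamma(w)$ and $s=\delta(z)+t$. Let $P$ be the polydisc centered at $z$ with radius $\eta s$ in the complex normal direction at $w$, and radius $\eta s^{1/(1+\alpha)}$ in $n-1$ orthogonal directions. Since $|\nabla\rho(z)-\nabla\rho(w)|\lesssim s^\alpha$, for $x\in P$ we have
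$$
|\rho(x)-\rho(z)|\lesssim\eta s+s^\alpha|x-z|+|x-z|^{1+\alpha}\lesssim\eta s .
$$
So for a small fixed $\eta$ we have $P\subset\Omega\cap B(z,r_0)$, with $\lambda\approx s$ and $\kappa\approx s^{-n}$ on $P$. The volume of $P$ is $\approx s^{n+1+\theta}$. By Lemma \ref{L:local}(c), the function $S_t^zF-G$ is holomorphic on $P$, equals $u(z)$ at $z$, and is $O(|u|+\sqrt s\,F^\sharp)$. Hence
$$
|u(z)|^2\lesssim s^{-n-1-\theta}\int_P\big(|u|^2+s(F^\sharp)^2\big)\lesssim s^{-m-1-\theta}\,t^{m+3/2}\phi(w).
$$
Since $s\ge t$, this proves \eqref{E:goal}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:geom}}
We begin with plurisubharmonicity. The function $\rho_0$ is plurisubharmonic, and
$$
\rho_1=\rho_0+\max_{|b|\le1}\big\{\Re((b-z)\zeta)+P_b\big\},
$$
where $P_b(z,y)=\Re((z-b)h(y))+C_1e^{|z|^2}Q(y)$. So it suffices to treat $P_b$ for $|z|<4$.

Let $\ell=|z|^2+\log Q(y)$. It is the sum of $|z|^2$, $\log|y|$ and another plurisubharmonic function. Thus $e^\ell$ is plurisubharmonic. For $y\notin V$ it is smooth, with Levi form $e^\ell(\mathcal L_\ell(X)+|\partial\ell(X)|^2)$, where $\mathcal L_\ell$ is the Levi form of $\ell$. If $\mathcal L_\ell(X)=0$, then $X=(0,cy)$ for some $c\in\C$, and then $\partial\ell(X)=(d+1)c/2$. So $e^\ell$ is strictly plurisubharmonic for $y\notin V$.

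On an open cone around $V\setminus\{0\}$ the function $h$ is holomorphic, so $P_b$ is plurisubharmonic there. The points $(z,y)$ with $|z|\le4$, $|y|=1$ and $y$ outside this cone form a compact set. On it the Levi form of $P_b$ is positive for all $|b|\le1$, once $C_1$ is large. By homogeneity in $y$, the function $P_b$ is plurisubharmonic for $y\ne0$. Being continuous, it is plurisubharmonic across $\{y=0\}$ as well.

Next let $\rho_2=\max(\rho_1,\Re\xi_1-2R)$. This function is locally Lipschitz, and convex in $\xi$. Since $\rho_1-\rho_0$ is bounded on $U$, \eqref{E:dirs} lets us choose $R$ so that
\begin{equation}\label{E:center}
\rho_2\big(x',R(1,\bar z)\big)\le-1\qquad\text{for }|x'|<4 .
\end{equation}
On $\{\rho\le\epsilon\}$ we have $|x'|\le3+\epsilon$, and both $\rho_0$ and $\Re\xi_1$ are bounded above. This bounds $\xi$, so the set is compact. The fibers of $D$ over the ball $\{|x'|<3\}$ are convex and contain the continuous section in \eqref{E:center}. So $D$ is connected.

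Finally let $\rho(x_0)=0$, where $x_0=(x_0',\xi_0)$ has first coordinate $z_0$. Put
$$
\nu=\big(-\eta x_0',\ R(1,\bar z_0)-\xi_0\big).
$$
We claim that, for small $\eta>0$, there is $c>0$ with
\begin{equation}\label{E:mono}
\rho(x+s\nu)\le\rho(x)-cs\qquad\text{for $x$ near $x_0$ and small $s>0$.}
\end{equation}
Of the two functions $\rho_2$ and $|x'|-3$, only those that vanish at $x_0$ need be considered. If $\rho_2(x_0)=0$, then by convexity and \eqref{E:center} the displacement in $\xi$ lowers $\rho_2$ by at least $s/2$, while the displacement in $x'$ changes it by $O(\eta s)$. If $|x_0'|=3$, then $|x'|$ drops by at least $\eta s$. This proves \eqref{E:mono}.

Since $\rho$ is locally Lipschitz, \eqref{E:mono} shows that near $x_0$ the set $\{\rho=0\}$ is a Lipschitz graph in the direction $\nu$, that $D$ is one side of it, and that $|\rho|\approx\delta$. \qed

\subsection{Proof of Lemma \ref{L:lines}}
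Both sides depend only on a finite Taylor polynomial of $\Phi$ at $0$, so we may take $\Phi=\zeta^ay^b$ with $b=(b_0,\dots,b_k)$. Put $l=k-1-a$. The right side equals $1$ if
$$
|b|=l(d+1)\qquad\text{and}\qquad b_i+l\equiv0\pmod d\quad(1\le i\le k),
$$
and it equals $0$ otherwise. The first condition forces $l\ge0$. If $1\le l\le k-1$, the congruences give $b_i\ge d-l$ for $1\le i\le k$. Then
$$
k(d-k+1)\le|b|\le(k-1)(d+1),
$$
that is, $d\le k^2-1$. This contradicts $d=k^2$. So the conditions hold exactly when $l=0$ and $b=0$, which means $\Phi=\zeta^{k-1}$. The left side takes the same values. \qed

\end{document}
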